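# Dimension-free capacitary estimates and σ-moderate solutions for the heat equation with convex absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a two-sided pointwise estimate for every nonnegative solution of $\partial_tu-\Delta u+f(u)=0$ in $\mathbb R^N\times(0,\infty)$, with an explicit constant independent of $N$. For convex $f$, the estimate holds if and only if $f$ satisfies the $\nabla_2$ condition. We deduce that every solution is σ-moderate when $f$ satisfies $\nabla_2$ at infinity, which includes exponential absorption. The Keller–Osserman condition is not sufficient for this. For $f(u)=u^q$ we determine the Wiener series of the maximal solutions for all $q>1$. It is equivalent to the series of Marcus and Véron when $q>3$, and it shows that their upper estimate has to be corrected when $q\le3$.

## 1. Introduction

Let $Q=\mathbb R^N\times(0,\infty)$. Throughout, $f\in C^1([0,\infty))$ is nonnegative, convex and not identically zero, with $f(0)=0$. A *solution* is a nonnegative classical solution in $Q$ of
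$$\partial_tu-\Delta u+f(u)=0. \tag{1}$$
No initial or growth condition is imposed. Write
$$H(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t},\qquad P\mu(\cdot,t)=P_t\mu=H(\cdot,t)*\mu,\qquad Gg(\cdot,t)=\int_0^tP_{t-s}\,g(\cdot,s)\,ds .$$

Let $\mathcal E$ be the convex set of finite, positive, compactly supported measures $\mu$ with $\int_0^1\!\int f(P_s\mu)\,dx\,ds<\infty$. Each $\mu\in\mathcal E$ is the initial datum of a solution $u_\mu$ (see §2), and
$$u_\mu+Gf(u_\mu)=P\mu. \tag{2}$$

We call a solution $v$ *moderate* if $v\le kP\mu$ for some $k>0$ and $\mu\in\mathcal E$. This is stronger than the usual requirement that $v$ have a caloric majorant. A solution is *σ-moderate* if it is the limit of an increasing sequence of moderate solutions. For $f(u)=u^q$, the moderate solutions are exactly the $u_\mu$ with $\mu\ge0$ compactly supported and in $W^{-2/q,q}$.

For a closed set $F\subset\mathbb R^N$, let $\overline u_F$ be the supremum of the solutions that tend to $0$ locally uniformly in $F^c$ as $t\to0$. Let $\underline u_F$ be the supremum of the moderate ones among them.

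### Previous results

Let $f(u)=u^q$ and $q'=q/(q-1)$. For $q<1+2/N$, all solutions were classified in [MV1]. For $q\ge1+2/N$, the main estimate stated by Marcus and Véron [MV2] is
$$c(N,q)\,W_F\le\underline u_F\le\overline u_F\le C(N,q)\,W_F, \tag{3}$$
where
$$W_F(x,t)=t^{-\frac1{q-1}}\sum_{n\ge0}(n+1)^{\frac N2-\frac1{q-1}}e^{-n/4}\,C_{2/q,q'}\Big(\frac{F_n}{\sqrt{(n+1)t}}\Big).$$
Here $F_n=\{y\in F:nt\le|x-y|^2\le(n+1)t\}$ and $C_{2/q,q'}$ is the Bessel capacity. They deduce that $\overline u_F=\underline u_F$, and they note that the estimate extends to $f$ comparable to a single power. Gkikas and Véron [GV] then proved that every solution is σ-moderate, again for $f(u)=u^q$.

The elliptic counterpart for powers is due to Mselati [Ms], Dynkin [Dy] and Marcus [Ma]. For other absorption terms there are results on initial traces [NV] and, in the elliptic case, on moderate solutions and removable sets [AM, V]. I know of no earlier two-sided estimate or σ-moderateness theorem for (1) with general supercritical absorption, and of no such estimate uniform in $N$.

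### New results

We use two classical conditions from the theory of Orlicz spaces:

- $(\nabla_2)$: there is $\ell>1$ such that $f(\ell r)\ge2\ell f(r)$ for all $r\ge0$.
- $(\nabla_2^\infty)$: the same holds for all large $r$.

Neither restricts the growth of $f$ from above. The first holds for $r^q$, sums of such powers, $r^q\log(1+r)$, $e^r-1-r$ and $e^{r^2}-1$. The second also holds for $e^r-1$ and $\sinh r$.

For $\mu\in\mathcal E$ put
$$J_{x,t}(\mu)=P\mu(x,t)-Gf(P\mu)(x,t).$$
For a solution $u$ and a closed set $F$ put
$$\mathcal J_u(x,t)=\sup_{\mu\in\mathcal E,\ u_\mu\le u}J_{x,t}(\mu),\qquad \mathcal C_F(x,t)=\sup_{\mu\in\mathcal E,\ \operatorname{supp}\mu\subset F}J_{x,t}(\mu).$$
Thus $\mathcal C_F(x,t)$ is a capacity of $F$, in the variational form "mass minus energy".

**Theorem 1.** (a) *Assume $(\nabla_2)$. Put $p=\log_2(2\ell)$ and $C_0=(4p)^{2p}$. In every dimension, every solution $u$ and every closed set $F$ satisfy*
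$$\mathcal J_u\le u\le C_0\,\mathcal J_u,\qquad\qquad \mathcal C_F\le\underline u_F\le\overline u_F\le C_0\,\mathcal C_F\qquad\text{in }Q.$$
(b) *Conversely, if for some $N$ and $C$ every solution satisfies $u\le C\mathcal J_u$, then $(\nabla_2)$ holds.*

**Theorem 2.** *Assume $(\nabla_2^\infty)$. Then every solution is σ-moderate. In particular, $\overline u_F=\underline u_F$ for every closed set $F$.*

For $f(u)=u^q$ one can take $p=q'$, and $\mathcal C_F$ can be made explicit. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$ and let $Z$ have law $\gamma$. Let $T_\tau\nu$ be the $\gamma$-density of $\int\mathrm{Law}(e^{-\tau}\xi+\sqrt{1-e^{-2\tau}}Z)\,\nu(d\xi)$. Define the Ornstein–Uhlenbeck capacity
$$\mathrm{Cap}^\gamma_q(A)=\sup\Big\{\nu(A)^{q'}:\ \nu\ge0\text{ has compact support in }A,\ \int_0^\infty2e^{-2\tau}\|T_\tau\nu\|_{L^q(\gamma)}^q\,d\tau\le1\Big\}.$$
Define also
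$$W^*_F(x,t)=t^{-\frac1{q-1}}\sum_{n\ge0}(n+1)^{\frac1{q-1}-\frac N2}e^{-n/4}\,C_{2/q,q'}\Big(\sqrt{\tfrac{n+1}t}\,F_n\Big).$$

**Theorem 3.** *Let $f(u)=u^q$ with any $q>1$, and put $c_q=(q-1)q^{-q'}$. For every closed set $F$ the following hold.*

(a) *In every dimension,*
$$c_q\,\mathrm{Cap}_q^\gamma\Big(\frac{F-x}{\sqrt{2t}}\Big)\le t^{\frac1{q-1}}\,\overline u_F(x,t)\le(4q')^{2q'}c_q\,\mathrm{Cap}_q^\gamma\Big(\frac{F-x}{\sqrt{2t}}\Big).$$

(b) *$c\,W_F^*\le\overline u_F\le C\,W_F^*$, with $c,C>0$ depending only on $N$ and $q$.*

(c) *The lower bound in (3) holds for all $q>1$. The upper bound holds for all $F$ if and only if $q>3$. For $q\le3$ and $F=\{1\le|y|\le2\}$, one has $\overline u_F(0,1/n)/W_F(0,1/n)\to\infty$.*

The rescaled shells in $W_F^*$ already appear at an intermediate stage of the upper estimate in [MV2]. The step that fails is the passage from them to $W_F$ (§2.3 of the 2007 version), which treats Bessel capacity as homogeneous under large dilations. Our proofs use no result of [MV2] or [GV].

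Finally, the hypothesis of Theorem 2 cannot be replaced by the Keller–Osserman condition
$$\int^\infty\Big(\int_0^rf\Big)^{-1/2}dr<\infty. \tag{KO}$$

**Theorem 4.** *For every $N$ there is an $f$ satisfying (KO) and $f(2r)\le Cf(r)$ for which $\underline u_{\{0\}}\equiv0$ and $\overline u_{\{0\}}\not\equiv0$. Moreover, some nonzero solution dominates no nonzero solution that has a caloric majorant.*

**Method.** We maximize $J$ over the data lying below $u(\cdot,\varepsilon)$, and we build a test function from the optimality condition. Powers of capacitary test functions and the use of the conjugate function $f^*$ go back to Baras and Pierre [BP1, BP2]. Lemma 6 is a dimension-free relative of the inequalities of Maz'ya, Adams and Hedberg used to truncate potentials [AH, Ch. 3]. The last step of §5 modifies the convexity argument of [MV2, §4].

## 2. Preliminaries

We write $z(s)=z(\cdot,s)$. Sub- and supersolutions on $\mathbb R^N\times(0,T)$ are understood in the sense of distributions. They are taken to be continuous, nonnegative, and bounded on $\mathbb R^N\times I$ for each compact $I\subset(0,T)$.

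Let $S_ta$ be the bounded solution with bounded measurable initial datum $a\ge0$. We use the following standard facts.

- Duhamel's formula holds for $S_t$, and $S_t$ preserves order.
- A subsolution satisfies $z(t)\le S_{t-\varepsilon}z(\varepsilon)$, and a supersolution satisfies the reverse inequality.
- Kato's inequality holds. In particular, the maximum of two subsolutions is a subsolution.
- A locally bounded sequence of solutions has a subsequence that converges locally uniformly to a solution.

**Boundedness.** Under $(\nabla_2^\infty)$ we have $f(r)\ge cr^\beta$ for $r\ge r_1$, for some $\beta>1$, $c>0$ and $r_1>0$. Compare a solution on $B_R\times(\varepsilon,\infty)$ with the usual barrier
$$r_1+\big(c(\beta-1)(t-\varepsilon)\big)^{-\frac1{\beta-1}}+A\Big(\frac R{R^2-|x|^2}\Big)^{\frac2{\beta-1}},\qquad A=A(N,\beta,c).$$
Letting $R\to\infty$ and $\varepsilon\to0$ shows that all solutions are bounded by $r_1+(c(\beta-1)t)^{-1/(\beta-1)}$.

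**Lifting a subsolution.** Assume $(\nabla_2^\infty)$, and let $z$ be a subsolution on $\mathbb R^N\times(0,T)$. As $\varepsilon\downarrow0$, $S_{t-\varepsilon}z(\varepsilon)$ increases to a solution $[z]$ in $Q$, and $[z]\ge z$ for $t<T$. Every supersolution in $Q$ that dominates $z$ for $t<T$ dominates $[z]$ in $Q$.

**The class $\mathcal E$.** A finite, positive, compactly supported $\mu$ belongs to $\mathcal E$ if and only if $Gf(P\mu)$ is finite at one point, and then it is finite everywhere. Indeed, $P\mu$ is bounded outside any neighbourhood of $\operatorname{supp}\mu\times\{0\}$, so $f(P\mu)\le CP\mu$ there. On a small such neighbourhood, $H(x-y,t-s)$ lies between two positive constants.

For $\mu\in\mathcal E$, the functions $S_{t-\varepsilon}P_\varepsilon\mu$ decrease as $\varepsilon\downarrow0$ to the largest solution below $P\mu$. This is $u_\mu$. Dominated convergence gives (2). Hence $u_\mu(t)\to\mu$ vaguely as $t\to0$, and
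$$J_{x,t}(\mu)\le u_\mu(x,t). \tag{4}$$

**Lemma 5.** *Let $v$ be a solution, bounded for $s\ge\varepsilon$ for each $\varepsilon>0$, with $Gf(v)(x,t)<\infty$. Put $h=v+Gf(v)$. There is a positive Radon measure $\nu$ such that $h=P\nu$ on $\mathbb R^N\times(0,t)$ and at $(x,t)$. Moreover $v(s)\to\nu$ vaguely as $s\to0$, and $u_\mu\le v$ for every $\mu\in\mathcal E$ with $\mu\le\nu$.*

*Proof.* By Duhamel's formula, the caloric functions $P_{s-\varepsilon}v(\varepsilon)$ increase to $h(s)$ as $\varepsilon\downarrow0$. Since $h(x,t)<\infty$, Harnack's theorem shows that $h$ is caloric for $0<s<t$. By Widder's representation theorem, $h=P\nu$ there. Monotone convergence gives $h(x,t)=P_{t-s}h(s)(x)=P_t\nu(x)$.

For $0<s<t$,
$$P_{s-\varepsilon}\big(h(\varepsilon)-v(\varepsilon)\big)=h(s)-P_{s-\varepsilon}v(\varepsilon)\longrightarrow0\qquad(\varepsilon\to0). \tag{5}$$
Thus $h(\varepsilon)-v(\varepsilon)\to0$ in $L^1_{\rm loc}$, and $v(\varepsilon)\to\nu$ vaguely.

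If $\mu\le\nu$, then $d=(u_\mu-v)_+$ is subcaloric, bounded away from $s=0$, and at most $h-v$ for $s<t$. Since $d(s)\le P_{s-\varepsilon}d(\varepsilon)$, (5) gives $d=0$ for $s<t$. By comparison, $d=0$ in $Q$. ∎

## 3. The estimate for bounded solutions

Fix $(x,t)\in Q$. Put $\rho(y,s)=H(x-y,t-s)$ and $\rho_0=\rho(\cdot,0)$. In this section, double integrals are over $\mathbb R^N\times(0,t)$. For bounded $g\ge0$ define
$$\phi_g(y,s)=\frac1{\rho(y,s)}\int_s^tP_{\sigma-s}\big[\rho(\sigma)g(\sigma)\big](y)\,d\sigma .$$
Completing the square gives the Brownian bridge formula
$$\phi_g(y,s)=\int_s^t\mathbb E\,g\big(x+\theta(y-x)+\sqrt{2\theta(\sigma-s)}\,Z,\ \sigma\big)\,d\sigma,\qquad\theta=\frac{t-\sigma}{t-s}. \tag{6}$$

Let $\mathcal G$ be the set of nonnegative Lipschitz functions with compact support in $\mathbb R^N\times(0,t)$. For $g\in\mathcal G$, the function $\phi_g$ is bounded, is of class $C^{2,1}$, and vanishes for $s$ near $t$. It satisfies $(\partial_s+\Delta)(\rho\phi_g)=-\rho g$.

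**Lemma 6.** *Let $g\in\mathcal G$, $\phi=\phi_g$ and $\Gamma=\frac12|\nabla\phi|^2\,\mathbf 1_{\{\phi<1\}}$. For every convex nondecreasing $\Theta:[0,\infty)\to[0,\infty)$ with $\Theta(0)=0$,*
$$\iint\rho\,\Theta(\Gamma)\le\iint\rho\,\Theta(g).$$

*Proof.* **Step 1: if $g\le\lambda$, then $|\nabla\phi|^2\le\lambda\phi$.** Let $e$ be a unit vector. Differentiating the Gaussian density in (6) in the direction $e$ inserts the factor $\sqrt{\theta/(2(\sigma-s))}\;Z\cdot e$ in the expectation. Since $\theta\le1$, for every $\kappa>0$ we get
$$\partial_e\phi-\kappa\phi\le\lambda\,\mathbb E\int_0^\infty\Big(\frac{Z\cdot e}{\sqrt{2\tau}}-\kappa\Big)_+d\tau=\lambda\,\mathbb E\,\frac{(Z\cdot e)_+^2}{2\kappa}=\frac\lambda{4\kappa}.$$
Now optimize over $\kappa$ and $e$.

**Step 2: an identity.** Let $\Phi\in C^2$. Since $(\partial_s+\Delta)\rho=0$,
$$(\partial_s+\Delta)\big(\rho\,\Phi(\phi)\big)=\rho\,\big(\Phi''(\phi)|\nabla\phi|^2-\Phi'(\phi)g\big).$$
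Let $w\in C^{2,1}(\mathbb R^N\times[0,t])$, with $w$, $\nabla w$ and $(\partial_s-\Delta)w$ bounded. Integration by parts gives
$$\Phi(0)w(x,t)=\int\rho_0\,w(0)\,\Phi(\phi(0))+\iint\rho\,\Big\{\Phi(\phi)(\partial_s-\Delta)w+w\big(\Phi''(\phi)|\nabla\phi|^2-\Phi'(\phi)g\big)\Big\}. \tag{7}$$
There are no terms at spatial infinity, because $\phi$ and $\nabla\phi$ are bounded and $\rho$ is Gaussian.

Take $w=1$ and a convex $\Phi$ with $\Phi(0)=\Phi'(0)=0$, $\Phi''=1$ on $[0,1]$ and $\Phi'\le1+\delta$. Letting $\delta\to0$ gives
$$\iint_{\{\phi<1\}}\rho\,|\nabla\phi|^2\le\iint\rho\,g. \tag{8}$$

**Step 3: splitting.** For $\lambda\ge0$, both $g_1=\min(g,\lambda)$ and $g_2=(g-\lambda)_+$ belong to $\mathcal G$. Put $\phi_i=\phi_{g_i}$, so that $\phi=\phi_1+\phi_2$. Both $\phi_i$ are less than $1$ on $\{\phi<1\}$. Step 1 for $g_1$ therefore gives
$$\Gamma\le\lambda+|\nabla\phi_2|^2\,\mathbf 1_{\{\phi_2<1\}}.$$
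By (8) for $g_2$,
$$\iint\rho\,(\Gamma-\lambda)_+\le\iint\rho\,(g-\lambda)_+.$$
Finally, $\Theta(r)=\int_{[0,\infty)}(r-\lambda)_+\,\omega(d\lambda)$ for some positive measure $\omega$. Integrate the last inequality against $\omega$. ∎

Now assume $(\nabla_2)$, and let $f^*(\sigma)=\sup_{r\ge0}(\sigma r-f(r))$. This function is finite, convex and nondecreasing, and $f^*(0)=0$. Replacing $r$ by $\ell r$ in the supremum gives $f^*(2\sigma)\le2\ell f^*(\sigma)=2^pf^*(\sigma)$. Hence
$$f^*(\Lambda\sigma)\le(2\Lambda)^pf^*(\sigma)\qquad(\Lambda\ge1). \tag{9}$$
For a bounded function $m\ge0$ write $J(m)=\int\rho_0m-\iint\rho\,f(Pm)$.

**Proposition 7.** *Let $w\in C^{2,1}(\mathbb R^N\times[0,t])$ be a nonnegative solution of (1), with $w$ and $\nabla w$ bounded. Put $a=w(0)$. There is a measurable $m$ with $0\le m\le a$ such that*
$$J(m)\le w(x,t)\le C_0\,J(m),\qquad\iint\rho\,f(Pm)\le2\ell\,J(m).$$

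*Proof.* **Step 1.** We claim that every bounded continuous $g\ge0$ on $\mathbb R^N\times(0,t)$ satisfies
$$w(x,t)\le\int\rho_0\,a\,(1-\phi_g(0))_++C_0\iint\rho\,f^*(g). \tag{10}$$
By bounded pointwise approximation we may assume $g\in\mathcal G$.

Put $k=2p>2$ and use (7) with $\Phi(r)=(1-r)_+^k$. The first term on the right of (7) is at most the first term on the right of (10). The expression in braces vanishes where $\phi\ge1$. Where $\eta:=1-\phi>0$, we have
$$\Phi''(\phi)|\nabla\phi|^2-\Phi'(\phi)g=2k(k-1)\eta^{k-2}\Gamma+k\eta^{k-1}g\le2k^2\eta^{k-2}\bar g,\qquad\bar g=\frac{(2k-2)\Gamma+g}{2k-1}.$$
By the definition of $f^*$ and by (9), the expression in braces is then at most
$$\eta^k\big(2k^2\eta^{-2}\bar g\,w-f(w)\big)\le\eta^kf^*(2k^2\eta^{-2}\bar g)\le(4k^2)^pf^*(\bar g)=C_0f^*(\bar g).$$
Convexity and Lemma 6 give $\iint\rho f^*(\bar g)\le\iint\rho f^*(g)$. This proves (10).

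**Step 2.** The set $\{0\le m\le a\}$ is weak-$*$ sequentially compact in $L^\infty$. Weak-$*$ convergence in this set implies bounded pointwise convergence of $Pm$. So $J$ attains its maximum at some $m$.

Put $g=f'(Pm)$, which is bounded and continuous. By Fubini's theorem, $\iint\rho\,g\,Pm'=\int\rho_0\,m'\phi_g(0)$ for every bounded $m'$. Differentiating $J$ along the segment from $m$ to any $m'$ with $0\le m'\le a$ gives
$$\int\rho_0\,(m'-m)(1-\phi_g(0))\le0.$$
Take $m'=a\,\mathbf 1_{\{\phi_g(0)<1\}}$ and use $f(Pm)=g\,Pm-f^*(g)$. We obtain
$$J(m)=\int\rho_0\,m\,(1-\phi_g(0))+\iint\rho f^*(g)\ \ge\ \int\rho_0\,a\,(1-\phi_g(0))_++\iint\rho f^*(g). \tag{11}$$
Together, (10) and (11) give $w(x,t)\le C_0J(m)$.

Since $f(Pm)\le g\,Pm$, we have
$$f(Pm)\le2g\,Pm-f(Pm)\le f^*(2g)\le2\ell f^*(g).$$
So (11) gives $\iint\rho f(Pm)\le2\ell J(m)$. Finally, Duhamel's formula and comparison give $J(m)\le S_tm(x)\le w(x,t)$. ∎

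## 4. Proof of Theorem 1

**(a)** The inequality $\mathcal J_u\le u$ follows from (4).

For the upper bound, fix $o=(x,t)$. For $0<\varepsilon<t$, apply Proposition 7 to $u(\cdot,\varepsilon+\cdot)$ at the point $(x,t-\varepsilon)$. Its hypotheses hold by §2 and interior gradient estimates. We obtain a function $m_\varepsilon\le u(\varepsilon)$.

For $s>\varepsilon$ put $h_\varepsilon(s)=P_{s-\varepsilon}m_\varepsilon$ and $v_\varepsilon(s)=S_{s-\varepsilon}m_\varepsilon$. Extend both by $0$ for $s\le\varepsilon$. Then $v_\varepsilon\le u$ and $h_\varepsilon=v_\varepsilon+Gf(v_\varepsilon)$. The proposition gives $Gf(h_\varepsilon)(o)\le2\ell\,u(o)$ and
$$C_0^{-1}u(o)\le h_\varepsilon(o)-Gf(h_\varepsilon)(o)=v_\varepsilon(o)-G\big[f(h_\varepsilon)-f(v_\varepsilon)\big](o).$$
The last integrand is nonnegative.

Along a sequence $\varepsilon\to0$, the functions $v_\varepsilon$ converge locally uniformly to a solution $v\le u$. By Fatou's lemma, $h:=v+Gf(v)\le\liminf h_\varepsilon$. Two more applications of Fatou's lemma give $Gf(h)(o)\le2\ell\,u(o)$ and
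$$C_0^{-1}u(o)\le v(o)-G\big[f(h)-f(v)\big](o)=h(o)-Gf(h)(o).$$

In particular $Gf(v)(o)<\infty$, so Lemma 5 provides a measure $\nu$. Its restrictions $\nu_R$ to the balls $B_R$ satisfy $Gf(P\nu_R)(o)<\infty$. Hence $\nu_R\in\mathcal E$ and $u_{\nu_R}\le v\le u$. By monotone convergence in each term, $J_{x,t}(\nu_R)\to h(o)-Gf(h)(o)$. Therefore $u(o)\le C_0\mathcal J_u(o)$.

Now let $F$ be closed. If $u$ tends to $0$ locally uniformly in $F^c$ and $u_\mu\le u$, then $\operatorname{supp}\mu\subset F$. Thus $\overline u_F\le C_0\mathcal C_F$. Conversely, if $\mu\in\mathcal E$ is supported in $F$, then $u_\mu\le P\mu$ tends to $0$ locally uniformly in $F^c$. By (4), $\mathcal C_F\le\underline u_F$.

**(b)** We may assume $C\ge1$. Put $\ell=e^2C$. Let $f(r)>0$, and take $t=r/f(r)$.

For $\mu\in\mathcal E$ and $M=P_t\mu(x)$, Jensen's inequality gives $J_{x,t}(\mu)\le M-tf(M)$. This is at most $r$, because $tf(M)\ge M$ when $M\ge r$.

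Let $y$ solve $y'=-f(y)$ with $y(0)=\ell r$. It is a solution of (1), and $f(y)/y\le f(\ell r)/(\ell r)$. Hence
$$Cr\ge y(t)\ge\ell r\exp\Big(-\frac{f(\ell r)}{\ell f(r)}\Big).$$
This says that $f(\ell r)\ge2\ell f(r)$. The inequality is trivial when $f(r)=0$. ∎

## 5. Proof of Theorem 2

Fix a solution $u$. Let $\mathcal M$ be the set of moderate solutions below $u$, and put $u^*=\sup\mathcal M$.

**Step 1: $u^*$ is a σ-moderate solution.** Since $\mathcal E$ is convex, a sum of two functions of the form $kP\mu$ is again of that form. By §2 we have the following property.

> (A) If $z$ is a subsolution on $\mathbb R^N\times(0,T)$ and $z\le\min(u,kP\mu)$ there, with $\mu\in\mathcal E$, then $[z]\in\mathcal M$. In particular $z\le u^*$.

Taking $z=\max(v_1,v_2)$ shows that $\mathcal M$ is directed upwards. So some increasing sequence in $\mathcal M$ converges to $u^*$ on a countable dense set. Its limit is a solution, and by continuity it dominates every element of $\mathcal M$. Hence this limit is $u^*$.

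**Step 2: $u\le Cu^*$ on $\mathbb R^N\times(0,1)$.** Suppose $f(\ell r)\ge2\ell f(r)$ for $r\ge r_0>0$, and put $\ell_1=2\ell^2$. For $r\ge r_0$, convexity gives
$$f'(\ell_1r)\ge\frac{f(\ell_1r)}{\ell_1r}\ge\frac{2f(2r)}r\ge2f'(r).$$
Put $L=f'(r_0)$ and $\tilde f(r)=\int_0^r(f'-L)_+$. Then $\tilde f'(\ell_1r)\ge2\tilde f'(r)$ for all $r\ge0$, so $\tilde f$ satisfies $(\nabla_2)$. Also $\tilde f(r)\le f(r)\le\tilde f(r)+Lr$. Thus $\tilde f\not\equiv0$, and $f$ and $\tilde f$ define the same class $\mathcal E$.

For the equation with $\tilde f$, the function $u$ is a subsolution and $e^{Lt}u$ is a supersolution. So that equation has a solution $\tilde u$ with $u\le\tilde u\le e^{Lt}u$.

Let $\tilde u_\mu$ be its solution with datum $\mu\in\mathcal E$, and suppose $\tilde u_\mu\le\tilde u$. Then $z=e^{-Lt}\tilde u_\mu$ satisfies $z\le\min(u,P\mu)$ and
$$(\partial_t-\Delta)z\le-Lz-\tilde f(z)\le-f(z).$$
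By (A), $\tilde u_\mu\le e^{Lt}u^*$. Theorem 1 and (4), applied to $\tilde f$, now give $u\le\tilde u\le\tilde C_0e^{Lt}u^*$.

**Step 3: $u=u^*$.** Work in $\mathbb R^N\times(0,1)$. Put $w=u-u^*$. By Step 2 there is $\delta\in(0,1]$ with $\delta w\le u^*$.

Let $V=\int_0^1f'(u^*+\theta w)\,d\theta$, so that $(\partial_t-\Delta+V)w=0$. Since $f'$ is nondecreasing,
$$f(b)-f(a)\le V\,(b-a)\qquad\text{whenever }0\le a\le b,\quad a\le u^*,\quad b\le u. \tag{12}$$

Fix $v\in\mathcal M$. By (12), $(\partial_t-\Delta+V)(u^*-v)\ge0$. By Kato's inequality, the function
$$d=\big(\delta w-(u^*-v)\big)_+$$
satisfies $(\partial_t-\Delta+V)d\le0$. Also $d\le v$ and $d\le w$.

Let $v'\in\mathcal M$ be arbitrary. Then $v'+d\le u$ and $v'+d\le v'+v$. By (12),
$$(\partial_t-\Delta)(v'+d)\le-f(v')-Vd\le-f(v'+d).$$
So (A) gives $v'+d\le u^*$. Taking the supremum over $v'$ gives $d=0$, that is, $\delta w\le u^*-v$. Taking the supremum over $v$ gives $w=0$ for $t<1$. By uniqueness of bounded solutions, $u=u^*$ in $Q$. ∎

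**Remark.** By Lemma 5, a moderate solution $v\le kP\mu$ has an initial measure $\nu\le k\mu$, and $\nu$ increases with $v$. If $f(2r)\le Cf(r)$, then $\nu\in\mathcal E$ and $v=u_\nu$. In that case Theorem 2 gives $u=\lim u_{\nu_n}$ with an increasing sequence $\nu_n\in\mathcal E$. For powers, this is σ-moderateness in the sense of [MV2, GV].

## 6. Proof of Theorem 3

Now $f(u)=u^q$ and $p=q'$. The constants in $\lesssim$ and $\approx$ depend only on $N$ and $q$. We have
$$\overline u_F(x,t)=t^{-1/(q-1)}\,\overline u_{(F-x)/\sqrt t}(0,1),$$
and $W_F$ and $W_F^*$ scale in the same way. So we take $(x,t)=(0,1)$. Then $J_{0,1}(\mu)=M(\mu)-E(\mu)$, where
$$M(\mu)=P_1\mu(0),\qquad E(\mu)=\int_0^1I(s)\,ds,\qquad I(s)=\int H(z,1-s)\,(P_s\mu(z))^q\,dz .$$
By §2, a compactly supported $\mu$ lies in $\mathcal E$ exactly when $E(\mu)<\infty$. We will use
$$\max_{\lambda\ge0}(\lambda A-\lambda^qB)=c_qA^pB^{1-p}\qquad(A,B>0). \tag{13}$$

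### Part (a)

Let $\nu$ be the image of $H(y,1)\mu(dy)$ under $y\mapsto y/\sqrt2$. Its mass is $M(\mu)$. The identity
$$H(z,1-s)H(z-y,s)=H(y,1)\,H\big(z-(1-s)y,\ s(1-s)\big)$$
shows that $T_\tau\nu(\zeta)=P_s\mu(\sqrt{2(1-s)}\,\zeta)$ when $1-s=e^{-2\tau}$. Hence
$$E(\mu)=\int_0^\infty2e^{-2\tau}\|T_\tau\nu\|^q_{L^q(\gamma)}\,d\tau.$$
By (13), $\mathcal C_F(0,1)=c_q\mathrm{Cap}_q^\gamma(F/\sqrt2)$. Now apply Theorem 1.

### Part (b)

Write $|\mu|$ for the mass of $\mu$. For $r>0$ and compact $K$ put
$$D_r(\mu)=\int_0^{r^2}\|P_s\mu\|_q^q\,ds,\qquad\operatorname{cap}_r(K)=\sup\{|\mu|^p:\ \mu\ge0,\ \operatorname{supp}\mu\subset K,\ D_r(\mu)\le1\}.$$

We use one classical fact: $\operatorname{cap}_1(K)\approx C_{2/q,q'}(K)$ for all compact $K$. It follows from the dual definition of Bessel capacity [AH, Ch. 2] and from the equivalence $D_1(\mu)\approx\|(1-\Delta)^{-1/q}\mu\|_q^q$ for positive measures. The latter is a form of Wolff's inequality [AH, §§3.6, 4.4, 4.5]. (When $q<1+2/N$, both sides are simply comparable to $\sum\mu(R)^q$, summed over the unit lattice cubes $R$.)

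By scaling,
$$\operatorname{cap}_r(K)=r^{N-\frac2{q-1}}\operatorname{cap}_1(K/r)\approx r^{N-\frac2{q-1}}C_{2/q,q'}(K/r).$$
Put $A_n=\{n\le|y|^2\le n+1\}$ and $r_n=(n+1)^{-1/2}$. Then $F_n=F\cap A_n$, and
$$W_F^*(0,1)\approx\sum_ne^{-n/4}\operatorname{cap}_{r_n}(F_n),\qquad W_F(0,1)\approx\sum_ne^{-n/4}\operatorname{cap}_{1/r_n}(F_n). \tag{14}$$

**Lemma 8.** *If $\mu=\sum\mu_n$ is a finite sum of finite positive measures with $\operatorname{supp}\mu_n\subset A_n$, then*
$$E(\mu)\approx\sum_ne^{-n/4}D_{r_n}(\mu_n).$$

*Proof.* By Jensen's inequality, $I(s)$ and $\|P_s\mu_n\|_q$ are nonincreasing in $s$. In particular $E(\mu)\approx\int_0^{1/2}I(s)\,ds$.

For $0<s\le1/2$ put
$$b=s+q(1-s)\in[1,q],\qquad\theta=q(1-s)/b\in[\tfrac12,1],\qquad\tau=s/\theta\in[s,2s].$$
Then
$$\frac{|z|^2}{4q(1-s)}+\frac{|z-y|^2}{4s}=\frac{|y|^2}{4b}+\frac{|z/\theta-y|^2}{4\tau}.$$
In $I(s)$, move the factor $H(z,1-s)$ inside the $q$-th power and change variables from $z$ to $z/\theta$. This gives
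$$I(s)\approx\Big\|\sum_ne^{-n/4b}P_\tau\mu_n\Big\|_q^q,\qquad\text{and we note that}\quad e^{-qn/4b}=e^{-n/4}e^{-(q-1)ns/4b}. \tag{15}$$

*Lower bound.* Use $(\sum a_n)^q\ge\sum a_n^q$, and integrate the $n$-th term only over $s\le r_n^2/2$. We get
$$E(\mu)\gtrsim\sum_ne^{-n/4}\int_0^{r_n^2/2}\|P_{2s}\mu_n\|_q^q\,ds=\frac12\sum_ne^{-n/4}D_{r_n}(\mu_n).$$

*Upper bound.* Let $\omega_n(z)=1+\big||z|^2-n\big|$. Since $p>1$, we have $\sum_n\omega_n(z)^{-p}\lesssim1$. So Hölder's inequality gives $(\sum a_n)^q\lesssim\sum\omega_n(z)^qa_n^q$ for $a_n\ge0$.

For $y\in A_n$ we have $\omega_n(z)\le2+2\sqrt{n+1}\,|z-y|+|z-y|^2$. Hence
$$\omega_n(z)H(z-y,\tau)\lesssim(1+ns)^{1/2}H(z-y,2\tau).$$
By (15), there is $c=c(q)>0$ such that
$$I(s)\lesssim\sum_ne^{-qn/4b}(1+ns)^{q/2}\|P_{2\tau}\mu_n\|_q^q\lesssim\sum_ne^{-n/4}e^{-c(n+1)s}\|P_s\mu_n\|_q^q.$$
Integrate the $n$-th term over consecutive intervals of length $r_n^2$. By monotonicity, the result is at most $e^{-n/4}D_{r_n}(\mu_n)\sum_{j\ge0}e^{-cj}$. ∎

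The measures with compact support in $F$ are exactly the finite sums $\sum\mu_n$ with $\operatorname{supp}\mu_n\subset F_n$. For these, $M(\mu)\approx\sum e^{-n/4}|\mu_n|$. By Lemma 8, $J_{0,1}(\mu)$ lies between two expressions of the form
$$\sum_ne^{-n/4}\big(\alpha|\mu_n|-\beta D_{r_n}(\mu_n)\big),$$
each with constants $\alpha,\beta>0$ depending only on $N$ and $q$.

Optimize each $\mu_n$ separately, using (13). This gives $\mathcal C_F(0,1)\approx\sum e^{-n/4}\operatorname{cap}_{r_n}(F_n)$. Part (b) now follows from (14) and Theorem 1.

### Part (c)

The capacity $\operatorname{cap}_r$ is nonincreasing in $r$. So (14) gives $W_F\lesssim W_F^*\approx\mathcal C_F\le\underline u_F$ for every $q>1$.

**The case $q>3$.** It suffices to show that $D_{1/r}(\mu)\lesssim D_r(\mu)$ when $r=r_n$ and $\mu$ is supported in $A_n$.

Put $m=|B_r|^{-1}\mathbf 1_{B_r}*\mu$. Then $m\lesssim P_{r^2}\mu$, and $P_s\mu\lesssim P_{2s}m$ for $s\ge r^2$. The function $m$ is supported in a spherical shell (or ball) $A$ of radial thickness at most $3r$. The integral of $H(\cdot,2s)$ over any sphere is $\lesssim s^{-1/2}$, so $P_{2s}\mathbf 1_A\lesssim r/\sqrt s$.

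By Hölder's inequality, $(P_{2s}m)^q\le(P_{2s}\mathbf 1_A)^{q-1}P_{2s}(m^q)$. Therefore
$$\|P_s\mu\|_q^q\lesssim(r^2/s)^{(q-1)/2}\,\|P_{r^2}\mu\|_q^q\qquad(s\ge r^2).$$
Since $q>3$, the integral over $s\ge r^2$ is $\lesssim r^2\|P_{r^2}\mu\|_q^q\le D_r(\mu)$. Thus $W_F\approx W_F^*$.

**The case $q\le3$.** Let $F=\{1\le|y|\le2\}$ and $t=1/n$. Then $F/\sqrt t\supset A_n$. Lebesgue measure on $A_n$ satisfies $D_{r_n}\le r_n^2|A_n|$, and $|A_n|\approx n^{N/2-1}$. Hence
$$t^{\frac1{q-1}}\,\overline u_F(0,t)\gtrsim e^{-n/4}\operatorname{cap}_{r_n}(A_n)\gtrsim e^{-n/4}\,n^{\frac N2-1+\frac1{q-1}}.$$

Put $\kappa_n=C_{2/q,q'}(\{1-1/n\le|y|^2\le1\})$. Only the indices $k\ge n-1$ contribute to $W_F(0,t)$, and each of their capacities is at most $\kappa_n$. So
$$t^{\frac1{q-1}}\,W_F(0,t)\lesssim\kappa_n\,e^{-n/4}\,n^{\frac N2-\frac1{q-1}}.$$
Consequently
$$\frac{\overline u_F(0,1/n)}{W_F(0,1/n)}\gtrsim\frac{n^{(3-q)/(q-1)}}{\kappa_n}.$$
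For $q<3$ this tends to infinity, since $\kappa_n$ is bounded.

For $q=3$, the numbers $\kappa_n$ decrease to the capacity of the unit sphere, which is zero. Indeed, if $\mu$ is carried by the sphere and $s\le1$, then half the mass of $P_s\mu$ lies in a set of volume $\lesssim\sqrt s$. Hence $\|P_s\mu\|_3^3\gtrsim|\mu|^3/s$, and $D_1(\mu)=\infty$ unless $\mu=0$. ∎

## 7. Proof of Theorem 4

**The nonlinearity.** Put
$$k_0=1,\qquad k_{j+1}=e^{8k_j},\qquad a_j=k_j^{N+1/4},\qquad b_j=k_j^{N+1/2}.$$
Let $f(0)=0$ and $f'(r)=r$ on $[0,1]$. Let $f'=k_j^3$ on $[b_j,a_{j+1}]$ for $j\ge0$. On $[a_j,b_j]$, $j\ge1$, let $f'$ be the function $c_jr^{m_j}$ that makes $f'$ continuous. Then $0<m_j\le12$. Thus $f$ is convex and $f(2r)\le2^{13}f(r)$.

For $r\ge2b_j$ we have $f(r)\ge k_j^3r/2$. Hence
$$\int_{2b_j}^{2b_{j+1}}\frac{dr}{\sqrt{rf(r)}}\le\sqrt2\,k_j^{-3/2}\log b_{j+1}\le C_Nk_j^{-1/2}.$$
These terms are summable, and $\int_0^rf\ge\frac r2f(\frac r2)$. So (KO) holds, and also $\int^\infty dr/f(r)<\infty$. On the other hand,
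$$\int_1^\infty f(r)\,r^{-2-2/N}dr=\infty, \tag{16}$$
because each interval $[2b_j,4b_j]$ contributes at least $c_Nk_j^3b_j^{-2/N}=c_Nk_j^{1-1/N}\ge c_N$.

**A nonzero solution.** Put $t_j=k_j^{-2}$, and let $\lambda(t)=k_j^3$ on $(t_{j+1},t_j]$. For $0<t<1$ define
$$z(x,t)=H(x,t)\exp\int_t^1\lambda(s)\,ds.$$
For $t\in(t_{j+1},t_j]$, the exponent is at most $k_0+\dots+k_j\le2k_j\le2/\sqrt t$. This has two consequences.

First, $z(t)\to0$ locally uniformly in $\mathbb R^N\setminus\{0\}$ as $t\to0$. Second, on that interval $z\le e^{2k_j}k_{j+1}^N=a_{j+1}$, so $f(z)\le\lambda z$. Since $(\partial_t-\Delta)z=-\lambda z$, the function $z$ is a subsolution.

The functions $z_\varepsilon(t)=S_{t-\varepsilon}z(\varepsilon)$ increase as $\varepsilon\downarrow0$. They are bounded by $U(t-\varepsilon)$, where $\int_{U(t)}^\infty dr/f(r)=t$. So their limit is a solution $u\ge z$.

Let $B$ be a ball with $0\notin\overline B$. By (KO) and Keller's theorem [K], there is $Y\ge0$ with $\Delta Y=f(Y)$ in $B$ and $Y\to\infty$ at $\partial B$. For small $\varepsilon$, comparison gives $z_\varepsilon\le Y+1$ in $B$. On a smaller ball, the $z_\varepsilon$ are therefore uniformly bounded subcaloric functions whose initial values tend to $0$ uniformly. Comparison with the heat equation on that ball shows that $u(t)\to0$ locally uniformly in it. Hence $\overline u_{\{0\}}\ge u\not\equiv0$.

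**No moderate solution.** Let $v$ be a solution that is bounded away from $t=0$, tends to $0$ locally uniformly outside the origin, and has a caloric majorant. We show that $v=0$, which proves both remaining assertions.

The majorant also bounds $P_{s-\varepsilon}v(\varepsilon)$, so Lemma 5 applies. It gives $v+Gf(v)=cH$ for some $c\ge0$. Integrating in $x$,
$$\|cH(s)-v(s)\|_1=\int_0^s\!\!\int f(v)\le c.$$
In particular, this quantity tends to $0$ with $s$.

Suppose $c>0$. By Chebyshev's inequality there is $c'>0$ such that, for small $s$, $v(s)\ge c's^{-N/2}$ on at least half of $B_{\sqrt s}$. Then $\int_0^1s^{N/2}f(c's^{-N/2})\,ds<\infty$, which contradicts (16). Thus $c=0$ and $v=0$. ∎
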